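\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Intro}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Flag}{Flag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathbin{\square}}

\title{Weighted presentations and systolic Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion for a group to be systolic in terms of a presentation with relators of length three, whose generators carry weights $1$, $\sqrt3$ or $2$. It can be read off the relators and contains Soergel's criterion for restricted triangular presentations. We also prove an obstruction, which shows that the criterion detects every systolic right-angled Artin group. Such a group is systolic if and only if its defining graph has no triangle and the union of its $4$-cycles is bipartite. Finally, no group satisfying Soergel's criterion contains $F_2\times F_2$, which answers a question of Soergel.
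\end{abstract}

\section{Introduction}

Systolic complexes are a simplicial counterpart of non-positively curved spaces, going back to Chepoi \cite{Ch}, Januszkiewicz--\'Swi\k{a}tkowski \cite{JS} and Haglund \cite{Ha}. A group is systolic if it acts geometrically on such a complex. This has strong consequences for a group $G$:
\begin{enumerate}
\item $G$ is biautomatic \cite{JS}.
\item Free abelian subgroups of $G$ have rank at most two \cite{E1}.
\item Elements of infinite order have centralizers commensurable with $F_n\times\Z$ \cite{OP}.
\end{enumerate}

Can systolicity be recognized from a presentation? Soergel \cite[Theorem 1]{So} found five conditions on a \emph{restricted triangular} presentation $\langle S\mid R\rangle$ of $G$ which hold exactly when the flag complex $\Flag(G,S)$ of the Cayley graph is systolic. Groups with such a presentation are called \emph{Cayley systolic}. To know that a presentation is restricted triangular, one must first know all short relations in $G$. Moreover the criterion tests only one complex. For instance $F_2\times F_2$ is systolic \cite{EP}, and it was left open whether it is Cayley systolic \cite[Example 3.7]{So}.

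We drop the restriction on the presentation and allow generators of different lengths. Consider any finite presentation whose relators have length three, and view the relators as triangles. A \emph{weight} is a map $\ell\colon S\to\{1,\sqrt3,2\}$ which gives each of these triangles the side lengths
\begin{equation}\label{shapes}
(1,1,1),\qquad (1,1,\sqrt3),\qquad (1,\sqrt3,2)\qquad\text{or}\qquad(\sqrt3,\sqrt3,\sqrt3).
\end{equation}
The edges of the link of the presentation complex are the corners of the triangles. So a cycle in the link has an \emph{angle}, the sum of the Euclidean angles of its corners. It also has a \emph{rim}, the word read on the sides opposite to these corners.

\begin{Intro}[Theorem \ref{criterion}]\label{I1}
Let $G=\langle S\mid R\rangle$ be a finite presentation with relators of length three, and let $\ell$ be a weight. Suppose that every embedded cycle $\gamma$ of angle less than $2\pi$ in the link satisfies the following conditions:
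\begin{enumerate}[label=\arabic*)]
\item $\gamma$ has at least three edges, all of them corners of triangles of shape $(1,1,1)$.
\item If $\gamma$ has three edges, its rim is a relator, up to cyclic permutation and inversion.
\item If $\gamma$ has four or five edges, it has a diagonal.
\end{enumerate}
Then $G$ is systolic. For $\ell\equiv1$, the conditions hold if and only if the Cayley complex is the $2$-skeleton of a systolic complex.
\end{Intro}

No computation in $G$ is needed to check these conditions. For a restricted triangular presentation with $\ell\equiv1$ they are equivalent to those of \cite{So}. Dropping the restriction strictly enlarges the class of groups obtained, and the weights strictly enlarge it again (Example \ref{strict}).

The lengths $1$ and $\sqrt3$ reflect a dichotomy present in every systolic group. Call an element \emph{branching} if it has infinite order and its centralizer contains $F_2$.

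\begin{Intro}[Proposition \ref{types}, Theorems \ref{product} and \ref{noproduct}]\label{I2}
A geometric action of $G$ on a systolic complex divides the branching elements into two conjugation invariant classes, \emph{short} and \emph{long}. In any subgroup $F_2\times F_2$, the non-trivial elements of one factor are short and those of the other are long. For the action given by a presentation satisfying Soergel's criterion, there are no long elements. So no Cayley systolic group contains $F_2\times F_2$.
\end{Intro}

Our main application concerns Artin groups. Three families were known to be systolic: those of almost large type, by Huang--Osajda \cite{HO1}; right-angled ones with bipartite defining graph, by Elsner--Przytycki \cite{EP}; and those with a suitably oriented defining graph \cite[Theorem 3]{So}. Theorem \ref{Artin} contains all three. Combined with Theorem \ref{I2}, it settles the right-angled case.

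\begin{Intro}[Theorem \ref{RAAG}]\label{I3}
Let $A_\Gamma$ be a right-angled Artin group.
\begin{enumerate}[label=\alph*)]
\item $A_\Gamma$ is systolic if and only if $\Gamma$ has no $3$-cycle and the union of the $4$-cycles of $\Gamma$ is bipartite. Otherwise no finite index subgroup of $A_\Gamma$ embeds in a systolic group.
\item $A_\Gamma$ is Cayley systolic if and only if $\Gamma$ has no $3$-cycle and no $4$-cycle.
\end{enumerate}
\end{Intro}

All two-dimensional Artin groups are \emph{metrically} systolic \cite{HO2}. To our knowledge, Theorem \ref{I3} gives the first ones which are not systolic, for example the group defined by the pentagonal prism.

The closest earlier work, besides \cite{So}, is the following. The case $\ell\equiv1$ of Theorem \ref{I1} is a variant of the local-to-global principle of \cite{JS}, and is close to Gilman's conditions on partial multiplication tables \cite{Gi}. Angles in links are used as in \cite{HO2}. To remove edges of length $\sqrt3$ we adapt the construction of \cite{EP} for $\mathcal{VH}$-complexes; see also \cite{PS}. The idea of obtaining an obstruction from the two kinds of symmetry axes of a flat also comes from \cite{EP}, where a Klein bottle group singles out these axes. Here we show that free subgroups of centralizers single them out.

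\section{Preliminaries}

A \emph{cycle} in a graph is an embedded closed path. Loops and double edges count as cycles of length $1$ and $2$. A \emph{diagonal} is an edge joining two non-consecutive vertices of a cycle. A flag simplicial complex $X$ is \emph{systolic} if it is connected, simply connected, and every cycle of length $4$ or $5$ in a vertex link has a diagonal. We write $d$ for the distance in the $1$-skeleton and $x\sim y$ for adjacency. A \emph{flat} is a subcomplex isomorphic to the equilateral triangulation of the plane whose $1$-skeleton is isometrically embedded.

Let $G$ act geometrically, that is properly and cocompactly, on a systolic complex $X$. We use the following results.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Balls in $X$ are convex. If all vertices of a simplex $\sigma$ are at distance $k\geq1$ from a vertex $u$, then the vertices at distance $k-1$ from $u$ which are adjacent to all of $\sigma$ span a non-empty simplex \cite[Section 7]{JS}.
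\item\label{B} $G$ does not contain $\Z^3$, and every subgroup isomorphic to $\Z^2$ preserves a flat \cite[Theorem 6.1]{E1}.
\item\label{C} If $z\in G$ has infinite order, the vertices minimizing $d(x,zx)$ span an isometrically embedded subcomplex $\Min(z)$ \cite[Propositions 3.3 and 3.4]{E2}.
\item\label{D} The centralizer $C(z)$ of such an element is commensurable with $F_n\times\Z$ for some $n\geq0$ \cite[Theorem B]{OP}.
\end{enumerate}

By \ref{D}, a power of $z$ is central in a finite index subgroup $F_r\times\Z$ of $C(z)$. So $C(z)/\langle z\rangle$ is finitely generated and virtually free, and therefore acts geometrically on a tree \cite{KPS}. Also $C(z)$ acts cocompactly on $\Min(z)$. Indeed, for a fixed vertex $x$, the elements $g^{-1}zg$ with $gx\in\Min(z)$ are finite in number by properness, and each determines the coset $C(z)g$.

A \emph{triangle complex} $Y$ is a CW complex of dimension at most two whose $2$-cells, called triangles, are attached along closed edge paths of length three. The \emph{link} of a vertex $v$ is the graph whose vertices are the oriented edges leaving $v$ and whose edges are the corners at $v$. The sides opposite to the corners of a closed path in the link form a closed path in $Y$, its \emph{rim}. A cycle in a link is \emph{admissible} if it has length $3$ and its rim is the boundary of a triangle, or if it has length $4$ or $5$ and has a diagonal.

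The next statement is in the spirit of \cite{JS,Gi}. We include a proof, since we do not assume that $Y$ has a simplicial cover.

\begin{Proposition}\label{local}
The universal cover of a connected triangle complex $Y$ is the $2$-skeleton of a systolic complex if and only if every cycle of length at most $5$ in a vertex link of $Y$ is admissible.
\end{Proposition}

\begin{proof}
Necessity follows from the definition. For the converse we may assume that $Y$ is simply connected.

First, the rim of a closed path of length $1\leq r\leq5$ in a link bounds a van Kampen diagram with at most $r-2$ triangles. Indeed $r\neq1$, and for $r=2$ the path and its rim backtrack. A cycle of length $3$ is admissible. Any other path can be cut, at a repeated vertex or along a diagonal, into two shorter closed paths of total length at most $r+2$, and we use induction.

Call a closed path in $Y$ of length $1$, $2$ or $3$ \emph{bad} if it is neither of the form $e\bar e$ nor the boundary of a triangle. Suppose that bad paths exist. Among diagrams with bad boundary, choose $D$ with the fewest triangles and then the shortest boundary. A loop in $D$ encloses a diagram with bad boundary. So $D$ has no loop, except possibly $\partial D$. It follows that $\partial D$ is embedded and $D$ is a disc.

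Let $c(v)$ be the number of corners at a vertex $v$ of $D$. If $v$ is interior, these corners lie in distinct triangles. If moreover $c(v)\leq5$, we can replace these triangles by at most $c(v)-2$ triangles, contradicting minimality. So $c(v)\geq6$ for interior vertices. Euler's formula gives
\[
\sum_{v\notin\partial D}(6-c(v))+\sum_{v\in\partial D}(3-c(v))=6 .
\]
Hence $\partial D$ has three vertices, each with one corner. Then $D$ is a single triangle, a contradiction.

So there are no bad paths. Since links have no double edges, distinct triangles have distinct boundaries. Thus $Y$ is simplicial and is the $2$-skeleton of the flag complex on $Y^{(1)}$. This flag complex is simply connected and satisfies the link condition.
\end{proof}

Following \cite[Section 3]{So}, a finite presentation $G=\langle S\mid R\rangle$ with $S\subset G$ is \emph{restricted triangular} if $R$ consists of all words $abc^{-1}$ with $a,b,c\in S$ which are trivial in $G$, and if for all $a,b,c\in S$
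\begin{equation}\label{restricted}
ab\neq1,\qquad abc\neq1,\qquad abc\in S\ \Rightarrow\ ab,bc\in S .
\end{equation}
Its Cayley complex is then the $2$-skeleton of $\Flag(G,S)$. It is a \emph{systolic presentation} if in addition $\Flag(G,S)$ is systolic.

\section{Weighted Cayley Complexes}

Let $Y$ be a finite connected triangle complex. A \emph{weight} assigns a length $1$, $\sqrt3$ or $2$ to each edge, so that each triangle has one of the shapes \eqref{shapes}. Triangles of shape $(1,1,1)$ and their corners are called \emph{unit}. Triangles of shape $(1,1,\sqrt3)$ are called \emph{obtuse}; their angles are $\pi/6$, $\pi/6$ and $2\pi/3$. We consider the following condition.
\begin{enumerate}[label=(W)]
\item\label{W} Every cycle of angle less than $2\pi$ in a vertex link consists of unit corners and is admissible.
\end{enumerate}
For a presentation complex this is the hypothesis of Theorem \ref{I1}.

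\begin{Remark}\label{unit}
Assume \ref{W}. All angles are at most $2\pi/3$, so links have no loops or double edges. A diagonal of a cycle of four or five unit corners lies on a $3$-cycle of angle at most $4\pi/3$, so it is a unit corner. A triangle bounded by the rim of three unit corners is a unit triangle. So the cycles in \ref{W} remain admissible under any modification of $Y$ which keeps the unit triangles.
\end{Remark}

We remove the other shapes in two steps.

\begin{Lemma}\label{subdivide}
If $Y$ satisfies \ref{W}, it has a subdivision which satisfies \ref{W}, has no edge of length $2$, and has only unit and obtuse triangles.
\end{Lemma}

\begin{proof}
Cut each triangle $(\sqrt3,\sqrt3,\sqrt3)$ at its center into three obtuse triangles. Bisect each edge of length $2$. In each triangle $(1,\sqrt3,2)$, join the midpoint of the hypotenuse to the opposite vertex, which gives one unit and one obtuse triangle.

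The link of a center is a cycle of angle $2\pi$. The link of a midpoint consists of two points joined by arcs of angle $\pi$. In the link of an old vertex some non-unit corners are subdivided, and the angles of cycles do not change. So \ref{W} holds by Remark \ref{unit}.
\end{proof}

\begin{Lemma}\label{flip}
If $Y$ satisfies \ref{W}, there is a finite connected triangle complex $Y'$ with $\pi_1(Y')\cong\pi_1(Y)$ in whose vertex links all cycles of length at most $5$ are admissible.
\end{Lemma}

\begin{proof}
Subdivide $Y$ as in Lemma \ref{subdivide}, and give length $1$ to any edge lying in no triangle. Let $e$ be an edge of length $\sqrt3$. Let $a_ib_i\bar e$, $1\leq i\leq n$, be the boundaries of the triangles containing it. The edges $a_i$ and $b_i$ have length $1$.

Let $Z$ be the $2$-skeleton of the suspension of a simplex with vertices $x_1,\dots,x_n$, and let $p,q$ be the poles. Remove $e$ and these $n$ triangles. Attach $Z$ in their place by identifying $px_i$ with $a_i$ and $x_iq$ with $b_i$. We have exchanged two simply connected complexes attached along the same map from the connected graph $K_{2,n}$. So the fundamental group is unchanged. Doing this for every $e$ gives $Y'$.

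Let $\Lambda$ and $\Lambda'$ be the links of a vertex in $Y$ and in $Y'$. Let $U$ be the set of vertices of $\Lambda$ given by edges of length $1$. Divide $\Lambda$ into \emph{pieces}: the unit corners, the corners of angle $2\pi/3$, and the stars of the vertices outside $U$. Pieces meet only in $U$. The graph $\Lambda'$ is obtained by changing the pieces as follows.
\begin{enumerate}[label=\roman*)]
\item A unit corner is kept.
\item A star, whose edges have angle $\pi/6$, becomes the complete graph on its leaves.
\item A corner of angle $2\pi/3$ is deleted, and both its endpoints are joined to all vertices of a new, possibly empty, complete graph.
\end{enumerate}

Let $\gamma'$ be a cycle of length at most $5$ in $\Lambda'$. If it only uses pieces of type i), it is admissible by \ref{W} and Remark \ref{unit}. A piece of type ii) or iii) is the link of a vertex in a copy of $Z$, and is a complete graph with at most one edge removed. So $\gamma'$ is also admissible if it lies in one such piece.

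We show that no other case occurs. Otherwise cut $\gamma'$ into maximal arcs lying in single pieces. Each arc joins two distinct points of $U$. Replace it by the embedded path between these points in the corresponding piece of $\Lambda$. This path has angle $\pi/3$ in cases i) and ii). In case iii) it has angle $2\pi/3$, and the arc has at least two edges. We obtain a closed path $\gamma$ in $\Lambda$ of angle at most $5\pi/3$ which contains a non-unit corner.

The path $\gamma$ visits each point of $U$ at most once, and changes piece there. Every edge of $\Lambda$ has an endpoint in $U$, so $\gamma$ uses no edge twice. Hence $\gamma$ is an edge-disjoint union of cycles. One of them contains a non-unit corner, contradicting \ref{W}.
\end{proof}

\begin{Theorem}\label{criterion}
If a finite connected triangle complex $Y$ has a weight satisfying \ref{W}, then $\pi_1(Y)$ is systolic. The constant weight $1$ satisfies \ref{W} if and only if the universal cover of $Y$ is the $2$-skeleton of a systolic complex.
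\end{Theorem}

\begin{proof}
By Lemma \ref{flip} and Proposition \ref{local}, the universal cover of $Y'$ is the $2$-skeleton of a systolic complex. As $Y'$ is finite, $\pi_1(Y')$ acts geometrically on this complex. The second statement is Proposition \ref{local}.
\end{proof}

\begin{Example}
In a compact non-positively curved $\mathcal{VH}$-complex, give length $1$ to horizontal edges and $\sqrt3$ to vertical edges, and cut each square along a diagonal of length $2$. No cycle in a link has angle less than $2\pi$. So the fundamental group is systolic, as shown in \cite{EP}.
\end{Example}

\section{Products of Free Groups}

\subsection{Short and long elements}

Let $G$ act geometrically on a systolic complex $X$. Given a base vertex $o$, write $|g|=d(o,go)$. The number $\lambda(g)=\lim|g^n|/n$ does not depend on $o$ and is invariant under conjugation.

A subgroup $H\cong\Z^2$ acts properly on a flat by \ref{B}. It acts by translations, since each of its elements commutes with a lattice of translations. Denote by $\vec h$ the translation vector of $h\in H$. Then $\lambda(h)=\|\vec h\|$, where $\|\cdot\|$ is the norm whose unit ball is the regular hexagon spanned by the six edge vectors.

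Fix $z\in G$ of infinite order, and put $\mu=\lambda(z)$ and $Q=C(z)/\langle z\rangle$. Call $g\in C(z)$ \emph{transverse} if its image in $Q$ has infinite order. Then $\langle g,z\rangle\cong\Z^2$, and in an invariant flat we define
\[
f_g(t)=\|\vec g+t\vec z\,\|,\qquad t\in\R .
\]
For integers $i$ and $j>0$ we have $f_g(i/j)=\lambda(g^jz^i)/j$. So $f_g$ does not depend on the flat, and depends only on the conjugacy class of $g$ in $C(z)$. It is convex, piecewise linear and $\mu$-Lipschitz. Moreover $f_{g^{-1}}(t)=f_g(-t)$ and $f_{g^n}(nt)=nf_g(t)$ for $n\geq1$. Let $\Sigma(g)$ be the set of slopes of $f_g$.

\begin{Lemma}\label{slopes}
There are integers $p,q\geq0$ with $p+q=\mu$ and $\Sigma(g)=\{\mu,q,-p,-\mu\}$. The vector $\vec z$ is parallel to an edge if and only if $pq=0$, and perpendicular to an edge if and only if $p=q$.
\end{Lemma}

\begin{proof}
Number the edge vectors $u_1,\dots,u_6$ cyclically, so that $\vec z=pu_1+qu_2$ with $p,q\geq0$, and so that $u_3$ and $\vec g$ lie on the same side of $\R\vec z$. On the sector between $u_i$ and $u_{i+1}$, the norm is the linear form equal to $1$ on both vectors. For $i=1,2,3,4$ its value on $\vec z$ is $\mu,q,-p,-\mu$ respectively. The line $\vec g+\R\vec z$ crosses exactly these four sectors, except that it misses the first if $p=0$ and the last if $q=0$. In those cases the missed value occurs twice in the list.
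\end{proof}

Call $a,b\in C(z)$ a \emph{free pair} if their images freely generate a free subgroup of $Q$. We write
\[
(f\conv f')(t)=\min_{r\in\R}\big(f(r)+f'(t-r)\big).
\]

\begin{Lemma}\label{convolution}
If $a,b$ is a free pair, the functions $t\mapsto\frac1nf_{a^nb^n}(nt)$ converge uniformly to $f_a\conv f_b$. Consequently $\Sigma(a)\cup\Sigma(b)$ has at most four elements.
\end{Lemma}

\begin{proof}
Put $g=a^nb^n$ and $\Phi=f_{a^n}\conv f_{b^n}$, so that $\Phi(nt)=n(f_a\conv f_b)(t)$. We show that $f_g(t)=\Phi(t)+O(1)$ for large $n$. All constants in this proof are independent of $n$, $t$ and the integer $N$ below. Both functions are $\mu$-Lipschitz, so we may assume $t\in\Z$.

Take $o\in\Min(z)$. It lies at finite distance from flats preserved by $\langle a,z\rangle$ and $\langle b,z\rangle$. So, uniformly in $j\in\Z$,
\[
|a^nz^j|=f_{a^n}(j)+O(1),\qquad |b^nz^j|=f_{b^n}(j)+O(1).
\]
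Choose an integer $j$ within $1$ of a point realizing the minimum $\Phi(t)$. Then
\[
f_g(t)=\lambda(gz^t)\leq|a^nz^j|+|b^nz^{t-j}|\leq\Phi(t)+O(1).
\]

For the other inequality, let $Q$ act geometrically on a tree $T$ with base point $\tau$. For each vertex $x\in\Min(z)$, choose $c\in C(z)$ with $co$ uniformly close to $x$, and put $\rho(x)=c\tau$. By properness, $\rho$ maps adjacent vertices to points at bounded distance. Also, if $\rho(x)$ is at bounded distance from $w\tau$ with $w\in C(z)$, then $x$ is at bounded distance from $wz^jo$ for some $j\in\Z$.

Let $w_0=1$, $w_1=a^n$, $w_2=a^nb^n,\ \dots,\ w_{2N}=g^N$. The finitely generated free group $\langle a,b\rangle$ acts properly on $T$, so its orbit map is a quasi-isometric embedding. Hence the prefixes of the word $(a^nb^n)^N$ trace a uniform quasi-geodesic in $T$. The points $w_i\tau$ are therefore at bounded distance from their projections to the segment $[\tau,g^N\tau]$. For large $n$ these projections occur in the order of their indices. Every path in $T$ from $\tau$ to $g^N\tau$ passes through them in this order.

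By \ref{C}, there is a geodesic from $o$ to $g^Nz^{Nt}o$ inside $\Min(z)$. Apply the previous paragraph to its image under $\rho$. We find that the geodesic passes successively at bounded distance from points $w_iz^{j_i}o$, where $j_0=0$ and $j_{2N}=Nt$. Hence
\begin{align*}
|g^Nz^{Nt}|&\geq\sum_{i=1}^N\Big(|a^nz^{j_{2i-1}-j_{2i-2}}|+|b^nz^{j_{2i}-j_{2i-1}}|\Big)-O(N)\\
&\geq\sum_{i=1}^N\Phi(j_{2i}-j_{2i-2})-O(N)\ \geq\ N\Phi(t)-O(N),
\end{align*}
where the last step uses the convexity of $\Phi$. Dividing by $N$ and letting $N\to\infty$ gives $f_g(t)\geq\Phi(t)-O(1)$. This proves the convergence.

The epigraph of $f_a\conv f_b$ is the Minkowski sum of those of $f_a$ and $f_b$, and both functions have extreme slopes $\pm\mu$. So the set of slopes of $f_a\conv f_b$ is $\Sigma(a)\cup\Sigma(b)$. By Lemma \ref{slopes}, along a subsequence $\Sigma(a^nb^n)$ is a fixed set with at most four elements. Along it, the rescaled functions are maxima of affine functions with these slopes, and so is their limit.
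\end{proof}

Recall that $z$ is \emph{branching} if $C(z)$ contains a non-abelian free group.

\begin{Proposition}\label{types}
Let $z$ be branching. Consider all subgroups $H\cong\Z^2$ containing $z$ and all $H$-invariant flats. Either $\vec z$ is parallel to an edge in all of these flats, or it is perpendicular to an edge in all of them.
\end{Proposition}

\begin{proof}
The group $Q$ has a non-abelian free subgroup $Q_0$ of finite index. Positive powers do not change $\Sigma$, so it suffices to consider transverse elements with image in $Q_0$.

Let $a$ be such an element, and let $b$ be another whose image does not commute with that of $a$. Then $a,\ ba^{-1}b^{-1}$ is a free pair. By Lemma \ref{convolution}, the set $\Sigma(a)\cup-\Sigma(a)=\{\pm\mu,\pm p,\pm q\}$ has at most four elements. So $pq=0$ or $p=q$, that is
\[
\Sigma(a)=\{0,\pm\mu\}\qquad\text{or}\qquad\Sigma(a)=\{\pm\mu/2,\pm\mu\}.
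\]
The union of these two sets has five elements. So the members of a free pair have the same set of slopes. Given $a_1$ and $a_2$, some element of $Q_0$ commutes with neither of their images, and a lift of it forms a free pair with each. Hence $\Sigma(a_1)=\Sigma(a_2)$, and we conclude by Lemma \ref{slopes}.
\end{proof}

We call $z$ \emph{short} in the first case and \emph{long} in the second. This \emph{type} is invariant under conjugation in $G$.

\begin{Theorem}\label{product}
Let $F\times F'\leq G$ with $F$ and $F'$ free and non-abelian. Let $a\in F$ and $z\in F'$ be non-trivial. Then $\vec a\perp\vec z$ in every flat preserved by $\langle a,z\rangle$. In particular the non-trivial elements of one factor are short and those of the other are long.
\end{Theorem}

\begin{proof}
For $g\in F\setminus\{1\}$, take a flat preserved by $\langle g,z\rangle$. Write $\vec g=x_g\vec z+y_g\mathbf n$, where $\mathbf n$ is a Euclidean unit vector perpendicular to $\vec z$ and $y_g>0$. Both $g$ and $z$ are branching. By Proposition \ref{types}, the angle between $\vec g$ and $\vec z$ is a multiple of $\pi/6$, and the Euclidean length of $\vec z$ does not depend on $g$. So $x_g/y_g$ belongs to a finite set $P$ independent of $g$.

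The lines $\R\vec z$ and $\R\mathbf n$ are axes of symmetry of the hexagon. So the norm $\nu(x,y)=\|x\vec z+y\mathbf n\|$ is even in each variable, and depends only on $\mu$ and the type of $z$. For $y>0$ put $\psi_{x,y}(t)=\nu(x+t,y)$, so that $f_g=\psi_{x_g,y_g}$. We need two properties of these functions.

First, $\psi_{x,y}\conv\psi_{x',y'}=\psi_{x+x',y+y'}$. This follows from the triangle inequality, which is an equality for positively proportional vectors.

Second, $\min\psi_{x,y}=y\,\nu(0,1)$, and $\psi_{x,y}(t)-\psi_{x,y}(-t)=2\mu x$ for large $t$. So if $\psi_{x_n,y_n}\to\psi_{x,y}$ uniformly, then $(x_n,y_n)\to(x,y)$.

Choose $b\in F$ not commuting with $a$, and let $k\geq1$. The elements $a^k$ and $ba^{-1}b^{-1}$ form a free pair, with functions $\psi_{kx_a,ky_a}$ and $\psi_{-x_a,y_a}$. Put $g_n=a^{kn}ba^{-n}b^{-1}\in F$. Lemma \ref{convolution} and the two properties give
\[
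\lim_{n\to\infty}\frac{x_{g_n}}{y_{g_n}}=\frac{k-1}{k+1}\cdot\frac{x_a}{y_a}.
\]
The right hand side thus lies in $P$ for every $k$. As $P$ is finite, $x_a=0$. Finally, no two edges of a flat are perpendicular, so $a$ and $z$ have different types.
\end{proof}

\begin{Corollary}\label{F2F2}
There is no finite generating set $S$ of $G=F_2\times F_2$ for which $\Flag(G,S)$ is systolic.
\end{Corollary}

\begin{proof}
Suppose there is one, and write $G=F\times F'$ with $F'$ the long factor. Let $g=az$ with $a\in F$ and $z\in F'\setminus\{1\}$. A non-zero lattice vector perpendicular to an edge has Euclidean length at least $\sqrt3$, and $\|\cdot\|$ dominates the Euclidean norm. So Theorem \ref{product} gives $\lambda(g)\geq\sqrt3$. But $\lambda(s)\leq1$ for $s\in S$. Hence $S\subset F$, a contradiction.
\end{proof}

\subsection{Restricted triangular presentations}

Now let $X=\Flag(G,S)$ for a systolic presentation. Write $x\to y$ if $x^{-1}y\in S$. By \eqref{restricted}, this relation totally orders the vertices of each simplex, and
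\begin{equation}\label{arrows}
w\to x\to y\to z\ \text{ and }\ w\to z\qquad\Longrightarrow\qquad w\to y\ \text{ and }\ x\to z .
\end{equation}
We say that two vertices are \emph{far} if they are distinct and not adjacent.

\begin{Lemma}\label{net}
There is no $3$-simplex $\{p,x_1,x_2,x_3\}$ in $X$ with vertices $q_1,q_2,q_3\in X$ such that each $q_i$ is adjacent to $p$ and $x_i$ and far from $x_j$ for $j\neq i$.
\end{Lemma}

\begin{proof}
Suppose there is one. The properties of $\to$ just stated are preserved by reversing all arrows. So we may assume that at least two of the $x_i$ come after $p$, and that the first two are $p\to x_1\to x_2$.

If $q_2\to p$, then $q_2\to x_2$, and \eqref{arrows} applied to $q_2\to p\to x_1\to x_2$ gives $q_2\sim x_1$. If $x_2\to q_2$, the path $p\to x_1\to x_2\to q_2$ gives the same contradiction. So $p\to q_2\to x_2$. Now $x_3\to p$ or $x_2\to x_3$. Applying \eqref{arrows} to $x_3\to p\to q_2\to x_2$ or to $p\to q_2\to x_2\to x_3$ gives $q_2\sim x_3$, a contradiction.
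\end{proof}

The \emph{interval} $I(u,v)$ is the set of vertices on geodesics from $u$ to $v$. Its \emph{level} $L_k$ is the graph spanned by its vertices at distance $k$ from $u$. In the next proof, the passage between tripods and asteroids in consecutive levels is taken from \cite[Section 3]{BCGO}.

\begin{Lemma}\label{intervals}
There is a constant $K$ such that $I(u,v)$ has at most $K(d(u,v)+1)^2$ vertices for all $u,v$.
\end{Lemma}

\begin{proof}
Let $n=d(u,v)$ and $0<k<n$. By \ref{A}, the level $L_k$ is convex, so it is connected with diameter at most $n$. Also by \ref{A}, the neighbors of a vertex of $I(u,v)$ in an adjacent level span a simplex. We first exclude two configurations in $L_k$.

\emph{Tripods}: a vertex $p$ with pairwise far neighbors $q_1,q_2,q_3$. By \ref{A}, choose $x_i\in L_{k-1}$ adjacent to $p$ and $q_i$. For $j\neq i$ we have $x_j\not\sim q_i$, since $q_i$ and $q_j$ are far. So the $x_i$ are distinct, and they span a simplex with $p$. This contradicts Lemma \ref{net}.

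\emph{Asteroids}: a triangle $x_1x_2x_3$ with vertices $y_i\sim x_i$ such that $y_i$ is far from $x_j$ for $j\neq i$. In $L_{k-1}$, choose $p$ adjacent to $x_1,x_2,x_3$, and $q_i$ adjacent to $x_i,y_i$. For $j\neq i$ we have $q_i\not\sim x_j$. So $q_i\neq p$, and thus $q_i\sim p$. This again contradicts Lemma \ref{net}.

Let $E_j$ be the sphere of radius $j$ in $L_k$ around a fixed vertex. Let $j\geq3$, let $y,y'\in E_j$ be far, and let $x,x'\in E_{j-1}$ be neighbors of $y,y'$ respectively. We claim that $x$ and $x'$ are far. Choose $w\in E_{j-2}$ and $w'\in E_{j-3}$ with $x\sim w\sim w'$. We have $x\not\sim y'$, as otherwise $y,y',w$ would form a tripod at $x$. Similarly $x'\not\sim y$, and in particular $x\neq x'$. Suppose $x\sim x'$. Then $w\sim x'$, as otherwise $y,x',w$ would form a tripod at $x$. But now the triangle $xx'w$ forms an asteroid with $y,y',w'$. This proves the claim.

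Let $D$ be the degree of the vertices of $X$. By the claim, a set of pairwise far vertices in any $E_j$ has at most $D^2$ elements. Every vertex of $E_j$ is within distance $1$ of a maximal such set. So $E_j$ has at most $K=D^2(D+1)$ vertices. Summing over $j$ and $k$ gives the result.
\end{proof}

The following standard fact holds in every systolic complex.

\begin{Lemma}\label{near}
If $d(u,x)+d(x,v)\leq d(u,v)+c$, then $x$ is within distance $c$ of $I(u,v)$.
\end{Lemma}

\begin{proof}
Let $i=d(u,x)$ and $j=d(x,v)$, and suppose $i+j>d(u,v)$. The intersection of balls $E=B_{i-1}(u)\cap B_j(v)$ is non-empty. By induction on $i+j$, it suffices to show that $x$ has a neighbor in $E$.

Let $x=x_0,\dots,x_r$ be a shortest path to $E$. By convexity it lies in $B_i(u)\cap B_j(v)$, so $x_0,\dots,x_{r-1}$ are at distance $i$ from $u$. If $r\geq2$, then \ref{A} gives $y\in B_{i-1}(u)$ adjacent to $x_{r-2}$ and $x_{r-1}$, and shows that $y\sim x_r$. By convexity $y\in B_j(v)$. So $y\in E$, contradicting the minimality of $r$.
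\end{proof}

\begin{Theorem}\label{noproduct}
For a systolic presentation of $G$, every branching element is short in $\Flag(G,S)$. In particular a Cayley systolic group does not contain $F_2\times F_2$.
\end{Theorem}

\begin{proof}
Suppose that $z$ is long, and let $a,b\in C(z)$ freely generate a free group. In a flat preserved by $\langle a,z\rangle$, the vector $\vec z$ is interior to a sector on which the norm is linear. Choose $M\geq1$ such that $M\vec z\pm\vec a$ lie in this sector, and such that the same holds for $b$. For $N\geq1$ put $y=z^{MN}$. By linearity there is a constant $c$, independent of $N$, with
\[
|a^iy|+|a^{-i}y|\leq2\lambda(y)+c,\qquad |b^iy|+|b^{-i}y|\leq2\lambda(y)+c\qquad(1\leq i\leq N).
\]
For $g=a^ib^ja^k$ with $1\leq i,j,k\leq N$ it follows that
\[
d(o,gy^3o)+d(gy^3o,y^6o)=|gy^3|+|g^{-1}y^3|\leq6\lambda(y)+3c\leq d(o,y^6o)+3c .
\]
By Lemma \ref{near}, the $N^3$ distinct vertices $gy^3o$ lie within distance $3c$ of $I(o,y^6o)$. By Lemma \ref{intervals}, there are only $O(N^2)$ such vertices. This is a contradiction for large $N$. The last statement follows from Theorem \ref{product}.
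\end{proof}

\begin{Remark}
Since its levels contain no tripods or asteroids, $X$ is \emph{fit} by the characterization in \cite[Section 3]{BCGO}. The main theorem of that paper says that uniformly locally finite fit systolic complexes have Property A. So all Cayley systolic groups have Property A.
\end{Remark}

\section{Applications}

\subsection{Garside groups}

The groups with a systolic Garside presentation are listed in \cite[Theorem 2]{So}. If arbitrary systolic complexes are allowed, the answer is a quick consequence of \cite{OP}. We record it for comparison.

\begin{Proposition}
A non-trivial Garside group $G$ of finite type is systolic if and only if it is virtually $F_n\times\Z$ for some $n\geq0$.
\end{Proposition}

\begin{proof}
Some power $z$ of the Garside element is central and of infinite order. So the condition is necessary by \ref{D}.

Conversely, it implies that $G/\langle z\rangle$ is virtually free, so this quotient acts geometrically on a tree $T$. After subdividing $T$, the action preserves a proper coloring $\epsilon\colon T^{(0)}\to\{0,1\}$. Lifting a free subgroup of finite index gives a finite index subgroup $F\times\langle z\rangle$ of $G$. The transfer of its projection to $\langle z\rangle$ is a homomorphism $h\colon G\to\Z$ with $h(z)\neq0$. So $g(x,r)=(gx,r+h(g))$ defines a geometric action on $T\times\R$. Triangulate the strip over each edge in a zigzag, with vertices $(x,j+\epsilon(x)/2)$ for $j\in\Z$. This triangulation is invariant. Each link consists of two points joined by paths of length three, so it is systolic.
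\end{proof}

\subsection{Artin groups}

Let $\Gamma$ be a finite simple graph with vertex set $V$ and edge labels $m_{st}\geq2$. Write $[sts\dots]_m$ for the alternating word of length $m$. The \emph{Artin group} $A_\Gamma$ has generators $V$ and a relation $[sts\dots]_{m_{st}}=[tst\dots]_{m_{st}}$ for each edge $st$. It is \emph{right-angled} if all labels are $2$.

A \emph{marking} of $\Gamma$ consists of
\begin{itemize}
\item a map $\ell\colon V\to\{1,\sqrt3\}$ with $\ell(s)=\ell(t)$ whenever $m_{st}$ is odd;
\item an orientation of some of the edges with label at least $3$, including all such edges with an endpoint of weight $\sqrt3$.
\end{itemize}
For an edge $st$, the following table defines numbers $\omega(s^{\pm1},t^{\pm1})$, symmetric in the two arguments. Oriented edges are written from $s$ to $t$.

\begin{center}
\begin{tabular}{c|l|c|c|c}
&edge&$(s,t)$, $(s^{-1},t^{-1})$&$(s^{-1},t)$&$(s,t^{-1})$\\\hline
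1&$\ell(s)=\ell(t)$, $m_{st}=2$&4&2&2\\
2&$\ell(s)=\ell(t)$, oriented&4&2&6\\
3&$\ell(s)\neq\ell(t)$, $m_{st}=2$&3&3&3\\
4&$\ell(s)\neq\ell(t)$, oriented&3&3&5\\
5&$m_{st}\geq3$, not oriented&4&4&4
\end{tabular}
\end{center}

A loop $s$ at a vertex gives two vertices of the link, which we denote by $s$ and $s^{-1}$. From now on we measure angles in units of $\pi/6$.

\begin{Lemma}\label{blocks}
For each edge $st$ of a marked graph there is a finite connected weighted triangle complex $Y_{st}$ satisfying \ref{W}, with loops $s,t$ of lengths $\ell(s),\ell(t)$ at a base vertex, such that:
\begin{enumerate}[label=\alph*)]
\item $\pi_1(Y_{st})=\langle s,t\mid[sts\dots]_m=[tst\dots]_m\rangle$, where $m=m_{st}$.
\item In the link of the base vertex, paths from $s$ to $s^{-1}$ and from $t$ to $t^{-1}$ have angle at least $6$. Paths from $s^\epsilon$ to $t^\delta$ have angle at least $\omega(s^\epsilon,t^\delta)$.
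\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Rows 1--4.} Take the complex of the dual presentation
\[
\langle x_1,\dots,x_m,\Delta\mid x_ix_{i+1}\Delta^{-1},\ i\in\Z/m\rangle,\qquad x_1=s,\quad x_2=t .
\]
It satisfies a), see \cite{BM} or \cite[Section 4.2]{So}. If $\ell(s)=\ell(t)$, give this length to all generators. Otherwise $m$ is even; give the $x_i$ alternately the lengths $\ell(s)$ and $\ell(t)$, and give $\Delta$ length $2$.

Let $\alpha_i$ be the angle between the sides $x_i$ and $\Delta$. Then $\alpha_1=\alpha_2=2$ in the first case, and $\{\alpha_1,\alpha_2\}=\{1,2\}$ in the second. The link consists of $m$ arcs $(\Delta^{-1},x_i^{-1},x_{i+1},\Delta)$, whose edges have angles $\alpha_i$, $6-\alpha_i-\alpha_{i+1}$ and $\alpha_{i+1}$. So every cycle has angle $12$, and $x_i$ is at distance $6$ from $x_i^{-1}$.

The distances from $s$ to $t$ and from $s^{-1}$ to $t^{-1}$ are $\alpha_1+\alpha_2$. The distance from $s^{-1}$ to $t$ is $6-\alpha_1-\alpha_2$. The distance from $s$ to $t^{-1}$ is $6-\alpha_1-\alpha_2$ if $m=2$, and $6-|\alpha_1-\alpha_2|$ if $m\geq3$. These are the values in the table.

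\emph{Row 5.} A complex with these properties is due to Huang and Osajda \cite{HO1}. We give a short construction, in which all edges have length $1$. Let $k=m-1$. Consider the $2$-skeleton of the flag complex on $\Z$ with $i\sim j$ for $0<|i-j|\leq m$. It is simply connected, since each edge is homotopic to a path of consecutive integers. Let $B$ be its quotient by $2k\Z$. Define $Y_{st}$ by identifying in $B$, for all $i$, the vertex $i$ with $i+k$ and the edge $[i,i+m]$ with $[i+k,i+k+m]$. Put $s=[0,k]$ and $t=[k,2k]$.

If we first identify only the vertices $0$ and $k$, the fundamental group is free on $s,t$. Since $m\equiv1\pmod k$, the path $(0,m,2m,\dots,km)$ and its translate by $k$ become two embedded circles meeting only at the base vertex. They represent $[sts\dots]_m$ and $[tst\dots]_m$. The remaining identifications glue one circle to the other. This proves a).

Let $J$ be the graph on $\{\pm1,\dots,\pm m\}$ with $i\sim j$ for $0<|i-j|\leq m$. Each link in $Y_{st}$ consists of two copies of $J$ glued at $m$ and at $-m$. These two vertices are not adjacent and have no common neighbor. So a cycle of length at most $5$ lies in one copy of $J$. If it has length $3$, its rim bounds a triangle of $B$. Otherwise the two neighbors of its smallest vertex span a diagonal. This proves \ref{W}.

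At the base vertex, $s$ and $t^{-1}$ are the vertices $k$ and $-k$ of one copy of $J$, while $t$ and $s^{-1}$ are the vertices $k$ and $-k$ of the other. As $2k>m$, these four vertices are pairwise non-adjacent. A common neighbor of $s$ and $s^{-1}$, or of $t$ and $t^{-1}$, would be $m$ or $-m$. But $m\not\sim-k$ and $-m\not\sim k$. Since every corner has angle $2$, this proves b).
\end{proof}

\begin{Theorem}\label{Artin}
Suppose that $\Gamma$ has a marking such that
\[
\sum_{i\in\Z/r}\omega\big(s_i^{\epsilon_i},s_{i+1}^{\epsilon_{i+1}}\big)\geq12
\]
for every cycle $(s_1,\dots,s_r)$ of length $r\in\{3,4\}$ and all signs $\epsilon_i=\pm1$. Then $A_\Gamma$ is systolic.
\end{Theorem}

\begin{proof}
Take a wedge of loops indexed by $V$, and attach each $Y_{st}$ along $s$ and $t$. The resulting weighted complex has fundamental group $A_\Gamma$. By Theorem \ref{criterion} it suffices to check \ref{W}. By Lemma \ref{blocks}, we only need to consider a cycle $\gamma$ in the link of the base vertex which does not come from a single $Y_{st}$. We show that its angle is at least $12$.

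Cut $\gamma$ into maximal arcs, each coming from one $Y_{st}$. An arc is a \emph{turn} if its endpoints are inverse to each other. Otherwise it joins some $s^\epsilon$ to some $t^\delta$, and we say that it \emph{crosses} the edge $st$. Turns have angle at least $6$, and crossings at least $2$. By maximality, consecutive arcs do not cross the same edge.

If there are at least two turns, we are done. If there is exactly one, the other arcs trace a closed path in $\Gamma$ without backtracking. So there are at least three of them, and we are done again.

If there is no turn, the arcs trace a cyclically reduced closed path in $\Gamma$ of length $r\geq3$. For $r\leq4$ it is a cycle and the hypothesis applies. For $r\geq6$ the angle is at least $2r\geq12$. For $r=5$, a sum below $12$ requires four arcs with $\omega=2$. Each of them preserves $\ell$ and changes the sign. So the endpoints of the fifth arc have the same weight and the same sign. It has $\omega=4$, and the sum is $12$ after all.
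\end{proof}

\begin{Remark}
Take $\ell\equiv1$ and orient no edge. The hypothesis holds if no $3$-cycle has a label $2$ and no $4$-cycle has three or more labels $2$. This is the main theorem of \cite{HO1}.

Take $\ell\equiv1$ and orient all edges with label at least $3$. In row 2 we have $\omega(s^\epsilon,t^\delta)=4+\epsilon-\delta$, so a directed $3$-cycle has sum $12$. On a $4$-cycle, a sum below $12$ requires three terms equal to $2$. Then the signs alternate, so the fourth term is also $2$, and the cycle is misdirected in the sense of \cite{So}. Thus the groups of \cite[Theorem 3]{So} are covered too.
\end{Remark}

A \emph{square} in $\Gamma$ is a $4$-cycle without diagonals whose labels are all $2$.

\begin{Theorem}\label{coloring}
If $A_\Gamma$ is systolic, then $V$ can be colored with two colors so that every edge with odd label has endpoints of the same color, and every edge of a square has endpoints of different colors. If $\Gamma$ has no $3$-cycle and all its $4$-cycles are squares, the converse holds.
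\end{Theorem}

\begin{proof}
The vertices of an induced subgraph generate the corresponding Artin group \cite{vdL}. So a square $(a,b,c,d)$ gives a subgroup $\langle a,c\rangle\times\langle b,d\rangle\cong F_2\times F_2$. Fix a geometric action on a systolic complex. Give one color to the generators which are branching and long, and the other color to all remaining generators. The endpoints of an edge with odd label are conjugate, so they have the same color. The endpoints of an edge of a square have different colors by Theorem \ref{product}.

Conversely, name the colors $1$ and $\sqrt3$, and orient all edges with label at least $3$ arbitrarily. Every edge of a $4$-cycle falls in row 3 of the table, so Theorem \ref{Artin} applies.
\end{proof}

In this converse, the complex used is that of the dual presentation of $A_\Gamma$. So for these graphs, $A_\Gamma$ is systolic exactly when its dual presentation satisfies the conditions of Theorem \ref{I1} for some weight.

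\begin{Theorem}\label{RAAG}
For a right-angled Artin group $A_\Gamma$ the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $A_\Gamma$ is systolic.
\item Some finite index subgroup of $A_\Gamma$ embeds in a systolic group.
\item $\Gamma$ has no $3$-cycle, and the edges lying on $4$-cycles form a bipartite graph.
\end{enumerate}
Moreover, $A_\Gamma$ is Cayley systolic if and only if $\Gamma$ has no $3$-cycle and no $4$-cycle.
\end{Theorem}

\begin{proof}
Theorem \ref{coloring} shows that iii) implies i), and i) clearly implies ii). Assume ii), and choose $N\geq1$ such that the subgroup contains $s^N$ for all $s\in V$. A $3$-cycle would give a subgroup $\Z^3$, which is excluded by \ref{B}. So every $4$-cycle $(a,b,c,d)$ is a square, and gives a subgroup $\langle a^N,c^N\rangle\times\langle b^N,d^N\rangle\cong F_2\times F_2$. Color each vertex $s$ of a $4$-cycle by the type of $s^N$. By Theorem \ref{product}, this is the bipartition required in iii).

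If $A_\Gamma$ is Cayley systolic, then $\Gamma$ has no $3$-cycle by iii), and hence no $4$-cycle by Theorem \ref{noproduct}. The converse is a case of \cite[Theorem 3]{So}, whose hypotheses concern only cycles of length $3$ and $4$.
\end{proof}

\begin{Example}
The pentagonal prism has no $3$-cycle, is not bipartite, and each of its edges lies on a $4$-cycle. So its right-angled Artin group is two-dimensional and not virtually systolic. On the other hand, a $4$-cycle and a $5$-cycle glued along an edge define a systolic right-angled Artin group. This graph belongs to none of the three families recalled in the introduction.
\end{Example}

\begin{Example}\label{strict}
The dual presentation of $F_2\times F_2$ satisfies the conditions of Theorem \ref{I1}, with weight $1$ on the generators of one factor, $\sqrt3$ on those of the other, and $2$ on the four generators $\Delta$. By Corollary \ref{F2F2}, no presentation of this group satisfies them with $\ell\equiv1$.

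The corresponding complex $Y'$ of Lemma \ref{flip} has five vertices. Identifying them replaces the five links by their disjoint union. This gives a presentation of $(F_2\times F_2)\ast F_4$ which satisfies the conditions with $\ell\equiv1$. By Theorem \ref{noproduct}, this group is not Cayley systolic.
\end{Example}

Question: Theorems \ref{Artin} and \ref{coloring} do not classify all systolic Artin groups. Neither decides the case where $\Gamma$ is a triangle with labels $2,m,n$ and $1/m+1/n\leq1/2$. Which of these groups are systolic?

\end{document}
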